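\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\free}{Free}

\title{Borel factors and embeddings from a separating set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B10, 54H05, Secondary: 05C15}
\keywords{Borel dynamics, separation index, tilings, colourings, Hamiltonian paths, entropy}

\begin{document}

\begin{abstract}
Chandgotia and Unger proved that every free Borel action of $\zd$, $d\geq 2$, maps equivariantly into the free parts of four kinds of symbolic system: graph homomorphisms, coprime box tilings, directed Hamiltonian paths and proper edge colourings. We give a shorter, self-contained proof. In place of an induction along a hyperfiniteness witness, we read each map off one Borel set, which also shows that the image is free. We reprove their embedding theorem by the same method.
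\end{abstract}
\maketitle

\section{Introduction}

How much structure must be built on a free Borel action of $\zd$ before its orbits can be coloured, tiled or traversed by a path? Fix $d\geq2$. Chandgotia and Unger \cite{CU} exhaust each orbit by nested finite regions of controlled shape, often called a toast. They formulate an extension property for patterns on such regions, property $F$, and construct their maps by infinitely many extensions.

We show that less is needed. It is enough to have a Borel set $A$ such that both a thick neighbourhood of $A$ and the complement of $A$ fall into finite pieces. An origin in each piece gives two systems of coordinates, and we only have to pass from one to the other where they overlap. This takes the following forms.
\begin{enumerate}
\item For graph homomorphisms the passage is given by a formula. (Section \ref{sec:hom})
\item For box tilings we exchange one coordinate at a time, which partitions the orbits into cubes and rods. (Sections \ref{sec:rods} and \ref{sec:tilings})
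\item For Hamiltonian paths we draw a comb on every cube and rod and join the combs along a tree. Only tiles with exactly matching faces are joined, and one construction covers all dimensions. (Section \ref{sec:ham})
\item For edge colourings the same partition leaves just two small boxes to be coloured by hand. (Section \ref{sec:edge})
\end{enumerate}
No separate construction is needed to destroy periods. A Hamiltonian path has none. In the other cases the configuration remembers $A$ approximately, and no set close to $A$ is periodic.

\subsection{Earlier work and context}
The Borel colouring and tiling problems were raised by Gao and Jackson \cite{GJ}. Versions modulo null sets were proved by Chandgotia and Meyerovitch \cite{CM}. Several cases have other proofs. Gao, Jackson, Krohne and Seward \cite{GJKS} treat $3$-colourings, perfect matchings and, for $d=2$, Hamiltonian paths. Edge colourings are treated by Greb\'ik and Rozho\v{n} \cite{GR}, Weilacher \cite{W}, and Bencs, Hru\v{s}kov\'a and T\'oth \cite{BHT}.

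The existence of $A$ is known. It says that the action has asymptotic separation index at most one, a theorem of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST}. Such sets are used for colouring problems in \cite{CoM,CJMST,QW,W}. We include a short direct proof, which starts with a translation trick of Boykin and Jackson \cite{BJ}; see also the appendix of \cite{MU}.

We borrow several other ideas. Moving a grid one coordinate at a time comes from \cite[Lemma 6.1]{CU}. The tiling of a rod, the colouring of an odd box and the merging of cycles across a square are also in \cite{CU}. Our proof that boundaries are connected is Tim\'ar's \cite{T}. Borel one-ended spanning trees are studied by Bowen, Poulin and Zomback \cite{BPZ}, and Georgakopoulos and Lehner \cite{GL} pass from spanning trees to invariant random Hamiltonian paths. Markers made of concentric layers appear in \cite{CM,CU}. The sources of the counting arguments are given where we use them.

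\subsection{Organisation of the paper and remarks on the proofs}
Section \ref{sec:main} states the two theorems and Section \ref{sec:prelim} fixes conventions. Section \ref{sec:sep} constructs $A$; this is the only place where we work with a sequence of scales. Section \ref{sec:rods} derives the partition into cubes and rods, and Section \ref{sec:markers} gives a criterion for embedding. Sections \ref{sec:hom}--\ref{sec:edge} treat the four examples. For Theorem \ref{thm:factor} alone, the reader can omit Section \ref{sec:markers} and the three subsections entitled ``The embedding''. No result of \cite{CU} or \cite{CM} is assumed.

\section{Main results}\label{sec:main}

\subsection{Notation}
A \emph{Borel $\zd$ system} $(Y,T)$ is an action of $\zd$ by Borel automorphisms of a standard Borel space. Its \emph{free part} $\free(Y)$ consists of the points with trivial stabiliser. A \emph{symbolic system} is a shift-invariant set $X\subset\mathcal A^{\zd}$ with $\mathcal A$ finite, and a \emph{subshift} is a closed one. We write $\mathcal L(X,B)$ for the set of restrictions of elements of $X$ to $B$. The entropy $h_{top}(X)$ of a subshift is the limit of $|B|^{-1}\log|\mathcal L(X,B)|$ over large boxes $B$. By subadditivity it is also the infimum over all boxes. The standard generators are $\epsilon^1,\dots,\epsilon^d$, and $Q_n=[0,n)^d\cap\zd$.

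\subsection{Examples}
For a finite graph $H$, possibly with loops, $\Hom(\zd,H)$ is the space of graph homomorphisms from the standard Cayley graph of $\zd$ to $H$.

For a finite set $\mathcal T$ of boxes, $X(\mathcal T)$ is the space of tilings of $\zd$ by their translates. As in \cite{CU}, a site is labelled by the shape of its tile; the proofs also apply if its position in the tile is recorded. We call $\mathcal T$ \emph{coprime} if in each direction the side lengths have greatest common divisor $1$. The \emph{dominoes} are the boxes $\{0,\epsilon^i\}$.

A directed bi-infinite Hamiltonian path is recorded by labelling each site with the step to its successor. A proper edge colouring is recorded by labelling each site with the colours of its $2d$ edges.

\subsection{Main results}
The following are Theorems 2.1 and 2.2 of \cite{CU}.

\begin{thm}\label{thm:factor}
Let $X$ be one of the following.
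\begin{enumerate}
\item $\Hom(\zd,H)$, where $H$ has a non-bipartite component with at least two vertices.
\item $X(\mathcal T)$, where $\mathcal T$ is coprime and contains at least two shapes.
\item The space of directed bi-infinite Hamiltonian paths.
\item The space of proper edge colourings with $t\geq2d$ colours.
\end{enumerate}
Then every free Borel $\zd$ system has an equivariant Borel map into $\free(X)$.
\end{thm}

\begin{thm}\label{thm:embed}
Let $X$ be $\Hom(\zd,H)$ with $H$ connected and not bipartite, the space of domino tilings, or the space of proper edge colourings with $t\geq2d$ colours. If $Y$ is a subshift and $h_{top}(Y)<h_{top}(X)$, then there is an injective equivariant Borel map $\free(Y)\to X$.
\end{thm}

\begin{remark}
We have spelled out hypotheses which are implicit in \cite{CU} and cannot be dropped. The only coprime family with one shape is the single site, for which $\free(X)$ is empty. For graphs without loops, (1) just says that $H$ is not bipartite. If (1) fails, a map into $\free(X)$ gives a Borel $2$-colouring, which a Bernoulli shift does not have. Connectedness of $H$ is assumed in \cite[Theorem 10.1]{CU}. Without it, Theorem \ref{thm:embed} fails for $K_3\sqcup K_{9,9}$ and the full shift on four symbols.
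\end{remark}

\section{Preliminaries}\label{sec:prelim}

Let $(Y,T)$ be a free Borel system. We write $y+\gamma$ for $T^\gamma(y)$, treat each orbit as a copy of $\zd$, and call its points \emph{sites}. Distances are taken in the sup norm, and $N_r(B)$ is the set of sites within distance $r$ of $B$. The words \emph{adjacent} and \emph{connected} refer to the standard Cayley graph. The set $\partial B$ consists of the sites outside $B$ which are adjacent to $B$. A \emph{chain} is a sequence of sites with consecutive distances at most $1$. Two sites are in the same \emph{cluster} of $B$ if a chain in $B$ joins them.

A map $f:Y\to\mathcal A$ induces the equivariant map $\hat f(y)=(f(y+\gamma))_{\gamma\in\zd}$. We call $f$ an \emph{$X$-labelling} if $\hat f(Y)\subset X$.

We use two standard facts. First, for every $r$ there is a Borel subset of $Y$ which is maximal among sets with all distances greater than $r$ \cite[Section 4]{KST}. Second, choices on finite sets can be made in a Borel way. Indeed, fix a Borel linear order on $Y$ and call the least point of a finite set its \emph{root}. Whenever a finite subset of an orbit offers finitely many options, we write them in coordinates centred at the root and take the first in a fixed enumeration. All such choices below are made like this.

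\section{Separating sets}\label{sec:sep}

\begin{defn}
A Borel set $A\subset Y$ is \emph{$R$-separating} if all clusters of $N_R(A)$ and all clusters of $Y\setminus A$ are finite.
\end{defn}

\begin{lemma}\label{lem:sep}
Every free Borel system has an $R$-separating set for every integer $R\geq1$.
\end{lemma}

\begin{proof}
Put $r_n=20^nR$. For $n\geq1$ let $C_n$ be a Borel maximal set with distances greater than $10r_n$. For each $n$, every site is within $r_n$ of $C_n+r_nq$ for some $q\in\{-10,\dots,10\}^d$. Hence the finitely many invariant Borel sets
\[Y_q=\{y:\liminf_n\dist(y,C_n+r_nq)/r_n\leq1\}\]
cover $Y$. On each orbit take the first $q$ for which $Y_q$ contains it, and replace every $C_n$ by $C_n+r_nq$. Now every site is within $2r_n$ of $C_n$ for some $n$. Define $E_0=\emptyset$ and
\[D_n=N_{3r_n}(C_n),\qquad E_n=N_{3R}(D_1\cup\dots\cup D_n),\qquad A=\bigcup_{n\geq1}(D_n\setminus E_{n-1}).\]

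Two sites of $A$ at distance at most $2R+1$ belong to the same term of this union, and therefore to the same cube $N_{3r_n}(z)$ with $z\in C_n$. So the clusters of $N_R(A)$ are finite.

We show by induction that the clusters of $E_n$ have diameter at most $8r_n$. A cluster which misses $N_{3R}(D_n)$ is a cluster of $E_{n-1}$. Any other meets $N_{3r_n+3R}(z)$ for some $z\in C_n$. On the shell $N_{4r_n}(z)\setminus N_{3r_n+3R}(z)$ the sets $E_n$ and $E_{n-1}$ agree. No chain in $E_{n-1}$ crosses this shell, since $r_n-3R-1>8r_{n-1}$. Thus the cluster lies in $N_{4r_n}(z)$.

Finally let $y\notin A$, and choose $n$ with $N_{r_n}(y)\subset D_n$. Then $N_{r_n}(y)\setminus A\subset E_{n-1}$. Since $8r_{n-1}<r_n$, no chain in $Y\setminus A$ leads from $y$ to distance $r_n$. So the cluster of $y$ is finite.
\end{proof}

The next lemma supplies both the freeness of our maps and the connectedness of our Hamiltonian paths.

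\begin{lemma}\label{lem:enclose}
Let $M\subset\zd$, and suppose that all clusters of $\zd\setminus M$ are finite.
\begin{enumerate}
\item Every finite set lies in a finite connected set $D$ with connected complement such that $\partial D\subset M$ and $\partial D$ has only one cluster. In particular $N_1(\partial D)$ is connected.
\item If all clusters of $M$ are also finite, then $M+\gamma\neq M$ for every $\gamma\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a cube containing the given set. Add every component of $\zd\setminus M$ which meets the cube or is adjacent to it. Then add all finite components of the complement of the result. We obtain a finite connected set $D$ with $\partial D\subset M$, whose complement is connected because $d\geq2$.

Let $S$ be a cluster of $\partial D$, and let $E$ be the set of edges from $D$ to $S$. If a unit square contains an edge of $E$, then all its edges between $D$ and $\partial D$ are in $E$. So every unit square has an even number of edges in $E$. Every cycle is a sum of unit squares modulo $2$, so the same holds for cycles. If $S\neq\partial D$, there is a cycle which leaves $D$ just once, through $S$, and returns through $\partial D\setminus S$. It has exactly one edge in $E$, a contradiction.

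(2) Suppose $M+\gamma=M$ with $\gamma\neq0$, and take $D\ni0,\gamma$ as in (1). The set $D+\gamma$ and its complement are connected, and each meets both $D$ and $\zd\setminus D$. Hence each meets $\partial D$. The connected set $N_1(\partial D)$ therefore meets $\partial(D+\gamma)=\partial D+\gamma$. It follows that the sets $\partial D+j\gamma$, $j\in\Z$, lie in a single cluster of $M$, which is then infinite.
\end{proof}

For three of our systems we will declare a site $\gamma$ of a configuration $x$ to be \emph{marked} or not, by a rule depending only on $(x_\gamma,x_{\gamma+\epsilon^1})$. A period of $x$ preserves its marked sites, so part (2) gives the following.

\begin{cor}\label{cor:free}
Let $A$ be $R$-separating. If the set $M$ of marked sites of an $X$-labelling $f$ satisfies $A\subset M\subset N_R(A)$, then $\hat f(Y)\subset\free(X)$.
\end{cor}

We attach three Borel functions to an $R$-separating set $A$. Let $\rho(y)=\dist(y,A)$. For $y\in N_R(A)$, let $a(y)\in\zd$ be the position of $y$ relative to the root of its cluster in $N_R(A)$. For $y\notin A$, define $b(y)$ likewise from its cluster in $Y\setminus A$. Each of $a$ and $b$ is an ordinary system of coordinates on every connected subset of its domain.

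\section{Tiling by cubes and rods}\label{sec:rods}

Fix $k\geq2$. A \emph{$k$-cube} is a translate of $Q_k$. A \emph{rod with axis $i$} is a box whose sides in the directions other than $i$ equal $k$; the remaining side is its \emph{length}. Consider two tiles $K$ and $K'$, each a $k$-cube or a rod with axis $i$. If translation by $\epsilon^i$ carries the upper face of $K$ in direction $i$ onto the lower face of $K'$, we say that they are \emph{attached} in direction $i$, with $K'$ \emph{above} $K$.

\begin{prop}\label{prop:rods}
Let $L=k^2+2k$ and $R=(2d+1)L$, and let $A$ be $R$-separating. There is a Borel partition of $Y$ into $k$-cubes and rods with the following properties.
\begin{enumerate}
\item Every rod lies in $N_R(A)\setminus N_1(A)$, and its length is a sum of terms $k$ and $k+1$.
\item Two tiles which meet $N_1(A)$ and contain adjacent sites are attached.
\item Every tile is attached, in some direction, to a tile above it.
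\end{enumerate}
\end{prop}

\begin{proof}
For $0\leq i\leq d$ consider the mixed coordinates
\[c^i=(b_1,\dots,b_i,a_{i+1},\dots,a_d).\]
A \emph{cube of type $i$} is a $k$-cube in the domain of $c^i$ whose least corner has $c^i\equiv0\pmod k$. Divide $Y$ into the \emph{bands}
\[W_i=\{2iL\leq\rho\leq(2i+1)L\}\quad(0\leq i<d),\qquad W_d=\{\rho\geq2dL\},\]
and the \emph{gaps} $G_i=\{(2i-1)L<\rho<2iL\}$, $1\leq i\leq d$. Then $c^i$ is defined on $N_{2k}(W_i)$, and both $c^{i-1}$ and $c^i$ are defined on $N_{2k}(G_i)$. For each $i$, keep the cubes of type $i$ which meet $W_i$. The kept cubes are disjoint and cover the bands. Kept cubes of different types are at distance at least $L-2(k-1)>k^2$.

Near $G_i$ only cubes of types $i-1$ and $i$ are kept. The coordinates $c^{i-1}$ and $c^i$ differ only in entry $i$. So if we cut all cubes of either type into \emph{slices} of thickness one perpendicular to $\epsilon^i$, the two types give the same slices near $G_i$. Hence the uncovered part of $G_i$ is a disjoint union of slices. Take its maximal stacks of slices in direction $i$ as the rods. They are finite, being connected subsets of $N_R(A)$.

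By maximality, each rod is attached at both ends to kept cubes. If these have the same type, the length of the rod is a multiple of $k$. Otherwise it is at least $k^2$. This gives (1). Tiles meeting $N_1(A)$ are cubes of type $0$, which gives (2).

It remains to check (3) for a kept cube $K$ of type $i$. The set $N_1(K)$ meets at most one gap $G_j$, and then $j\in\{i,i+1\}$. If it meets none, take $j=1$. If the cube $K+k\epsilon^j$ of type $i$ is kept, we are done. Otherwise its lower face is uncovered, so it is a slice in $G_j$ and is the bottom of a rod.
\end{proof}

A \emph{$k$-brick} is a box with all sides $k$, except that one side may be $k+1$. Cutting the rods gives the following.

\begin{cor}\label{cor:bricks}
For every $k\geq 2$, every free Borel system has a Borel partition into $k$-bricks.
\end{cor}

\section{Markers and the embedding}\label{sec:markers}

Let $X$ be a subshift with a rule for marking sites. A \emph{frame} is a pattern on $N_6(Q_n)\setminus Q_n$ in which all sites at distance $2$ from $Q_n$ are marked and all sites at distance $5$ are unmarked.

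\begin{lemma}\label{lem:frame}
If a frame occurs in a configuration around both $\gamma+Q_n$ and $\gamma'+Q_n$, and these cubes meet, then $\gamma=\gamma'$.
\end{lemma}

\begin{proof}
The sites at distance $2$ from $Q_n$ form the surface $S$ of a cube. Since $d\geq2$, this surface is connected and $\gamma+S$ meets $\gamma'+S$. So both lie in one component $K$ of the marked sites. The component cannot reach distance $5$ from $\gamma+Q_n$. Its part on or outside $\gamma+S$ is thus determined by the frame, and this part contains the lexicographically least site $\min K$. Hence $\min K-\gamma$ depends only on the frame. It therefore equals $\min K-\gamma'$.
\end{proof}

\begin{defn}
A set $P$ of patterns on $Q_n$ is \emph{writable with margin $c$} if there is a frame such that every free Borel system $Y$ has a Borel subset $Z$ with these properties.
\begin{enumerate}
\item The sets $z+N_c(Q_n)$, $z\in Z$, cover $Y$.
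\item For every Borel map $g:Z\to P$, some Borel $X$-labelling shows $g(z)$ on $z+Q_n$, surrounded by the frame, for all $z\in Z$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:embed}
Suppose that for infinitely many $n$ we are given sets $P_n$ of patterns on $Q_n$, writable with a common margin $c$. If $Y$ is a subshift with $h_{top}(Y)<\limsup_n n^{-d}\log|P_n|$, then there is an injective equivariant Borel map $\free(Y)\to X$.
\end{prop}

\begin{proof}
Choose $n>2c$ for which there is an injection $\Psi:\mathcal L(Y,N_c(Q_n))\to P_n$. Apply the definition to $\free(Y)$ with $g(z)=\Psi(z|_{N_c(Q_n)})$, and let $f$ be the labelling. By (1), every $n$-cube meets some $z+Q_n$ with $z\in Z$. By Lemma \ref{lem:frame}, the frame thus occurs in $\hat f(y)$ around $\gamma+Q_n$ if and only if $y+\gamma\in Z$. The pattern inside such a frame determines $y$ on $\gamma+N_c(Q_n)$, and these sets cover $\zd$. So $\hat f(y)$ determines $y$.
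\end{proof}

For each system in Theorem \ref{thm:embed} it now suffices to find sets $P_n$, writable with a common margin, such that
\begin{equation}\label{eq:entropy}
\limsup_n n^{-d}\log|P_n|\geq h,\qquad\text{where }h=h_{top}(X).
\end{equation}

\section{Hom-shifts}\label{sec:hom}

We may assume that $H$ is connected, is not bipartite and has at least two vertices. (With one vertex, Theorem \ref{thm:embed} is vacuous.) Then some vertex $v$ has distinct neighbours $u$ and $w$, one of which may be $v$ itself. Mark $\gamma$ if $\{x_\gamma,x_{\gamma+\epsilon^1}\}=\{u,v\}$. The parity of a vector is that of the sum of its entries.

\subsection{The factor map}
There are walks of both parities from $u$ to $w$. So we can choose $m\geq2$ and infinite walks $p^0,p^1$ in $H$ which take the values $u,v,u$ at times $0,1,2$, and which for $j\geq m$ satisfy
\[p^s(j)=w\ \text{ if $j+s$ is even},\qquad p^s(j)=v\ \text{ if $j+s$ is odd}.\]
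Let $A$ be $m$-separating. For $y\in N_m(A)$, let $j(y)$ be whichever of $\rho(y)$ and $\rho(y)+1$ has the parity of $a(y)$. Put $s=0$ on $A$, and on $N_m(A)\setminus A$ let $s\in\{0,1\}$ be the parity of $a+b$. Define
\begin{equation}\label{eq:hom}
f(y)=\begin{cases}
p^{s(y)}(j(y))&\text{if }\rho(y)\leq m,\\
w&\text{if $\rho(y)\geq m$ and $b(y)$ is even},\\
v&\text{if $\rho(y)\geq m$ and $b(y)$ is odd}.
\end{cases}
\end{equation}
The clauses agree where $\rho=m$. Along an edge in $N_m(A)$, the value of $j$ changes by an odd number of size at most $2$, hence by $\pm1$. The value of $s$ does not change unless the edge meets $A$, and then $j\leq2$ at both ends, where the two walks coincide. Every other edge lies in $\{\rho\geq m\}$ and is sent to $\{w,v\}$. Thus $f$ is a homomorphism.

All sites of $A$ are marked and no site outside $N_m(A)$ is. Corollary \ref{cor:free} proves Theorem \ref{thm:factor}(1).

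\subsection{The embedding}
Let $P_n$ consist of the homomorphisms $Q_n\to H$ which, on the surface of $Q_n$, equal $u$ at even sites and $v$ at odd sites. The frame has $v$ at odd sites, $u$ at even sites within distance $3$ of $Q_n$, and $w$ at its other even sites.

Partition $Y$ into $k$-bricks with $k=n+2m+15$. Let $A$ be the union of the bricks which meet a given $(m+k)$-separating set. Then $A$ is $m$-separating, so \eqref{eq:hom} gives a labelling. Remove the outer $m$ layers of a brick. On the remaining box, this labelling is $v$ on one parity class, and constantly $u$ or constantly $w$ on the other. In the interior of this box there is room for a translate of $N_6(Q_n)$ whose odd sites fall in the first class. It can be overwritten by any framed member of $P_n$. So $P_n$ is writable with margin $2m+16$.

The next estimate is due to \cite[Proposition 9.2]{CM}. We prove it by repeating a reflected boundary condition, as Peled and Spinka \cite{PS} do for colourings, and then contracting the cube to an edge, in the spirit of \cite{CM}.

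\begin{lemma}
The sets $P_n$ satisfy \eqref{eq:entropy}.
\end{lemma}

\begin{proof}
Fix $\ell\geq1$ and put $B=[0,\ell]^d$. By the pigeonhole principle there is a family $\F$ of at least $e^{h\ell^d-O(\ell^{d-1})}$ homomorphisms $B\to H$ which agree on the surface of $B$. Fix $g\in\F$.

Let $\theta:B\to B$ decrease the first nonzero coordinate by one, with $\theta(0)=\epsilon^1$. It is a homomorphism which moves every site to a neighbour. For $j_0=2d\ell$, the map $\theta^{j_0}$ sends even sites to $0$ and odd sites to $\epsilon^1$. Take a walk $(q(j))_{j\geq j_0}$ which begins $g(0),g(\epsilon^1)$ and is eventually at $u$ at even times and at $v$ at odd times. Put $g_j=g\circ\theta^j$ for $j\leq j_0$. For $j\geq j_0$, let $g_j$ equal $q(j)$ on even sites and $q(j+1)$ on odd sites. Consecutive homomorphisms $g_j$ are adjacent at every site.

Let $\varphi:\zd\to B$ fold $\zd$ along the hyperplanes $\gamma_i\in\ell\Z$. For $J\geq1$, let $\pi$ be the nearest point projection onto $Q=[0,J\ell]^d$, and put
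\[x_\gamma=g_{\|\gamma-\pi\gamma\|_1}(\varphi(\pi\gamma)).\]
Along an edge, exactly one of $\pi\gamma$ and $\|\gamma-\pi\gamma\|_1$ moves, by one step. So $x$ is a homomorphism. Beyond a distance from $Q$ independent of $J$, it is $u$ on even sites and $v$ on odd sites. In each of the $J^d$ reflected copies of $B$ in $Q$ we may replace $g$ by any member of $\F$. Thus $|P_{J\ell+C}|\geq|\F|^{J^d}$ with $C$ independent of $J$. Let $J\to\infty$ and then $\ell\to\infty$.
\end{proof}

\section{Rectangular tilings}\label{sec:tilings}

Fix distinct shapes $\tau_0,\tau_1\in\mathcal T$, and mark the sites whose tile has shape $\tau_0$.

\subsection{The factor map}
Let $k$ be a multiple of all side lengths in $\mathcal T$. By coprimality we can take $k$ so large that, for each $i$, every integer at least $k$ is a sum of side lengths in direction $i$. A rod can then be cut across its axis into slabs, each tiled by a single shape. Apply Proposition \ref{prop:rods} and tile the rods in this way. Tile the cubes which meet $A$ by $\tau_0$ and the other cubes by $\tau_1$. The marked set lies between $A$ and $N_R(A)$, so Corollary \ref{cor:free} proves Theorem \ref{thm:factor}(2).

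\subsection{The embedding}\label{sub:domino}
Let $\mathcal T$ be the dominoes. For even $n$, let $P_n$ be the set of domino tilings of $Q_n$; these are determined by their labels. To make the frame, divide $N_6(Q_n)\setminus Q_n$ into $2$-cubes, tile those in $N_2(Q_n)$ by $\tau_0$, and tile the rest by $\tau_1$. Partition $Y$ into $(n+14)$-bricks. Each splits into an $(n+12)$-cube at its least corner and some $2$-bricks. The cube accepts any framed member of $P_n$, and the $2$-bricks can be tiled by dominoes. So $P_n$ is writable with margin $9$.

The remaining estimate is quoted in \cite{CU} for $d=2$, from \cite{CM}. We prove it for all $d$ but claim no priority. See \cite{FP} for the theory of dimer entropy going back to Hammersley; we also recall an announcement by Chandgotia of a proof by reflection positivity.

\begin{lemma}
The sets $P_n$ satisfy \eqref{eq:entropy}.
\end{lemma}

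\begin{proof}
Consider coverings of $Q_\ell$ by disjoint dominoes which may protrude. There is a family $\F$ of at least $e^{h\ell^d-O(\ell^{d-1})}$ of them with the same protruding dominoes. Repeated reflection in the hyperplanes $\gamma_i\in\ell\Z-\frac12$ carries $Q_\ell$ onto $(2J)^d$ cubes which partition $Q_{2J\ell}$. In each, place the image of any member of $\F$. The protruding dominoes match, so we obtain $|\F|^{(2J)^d}$ coverings of $Q_{2J\ell}$. We complete them to tilings of a slightly larger cube.

Divide the faces of $Q_{2J\ell}$ into $(d-1)$-dimensional cubes $F$ of side $2\ell$. We fill the prism extending outward from each $F$, one layer at a time. The \emph{state} $S\subset F$ is the set of sites in the current layer already covered from behind. The initial state has equally many even and odd sites, since it is symmetric under a reflection of $F$ which exchanges the parities.

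Covering all free sites by outward dominoes changes $S$ to $F\setminus S$, so two such steps restore $S$. If in one of the two steps we first lay one domino within the layer, we instead add two adjacent sites to $S$ or remove two from it. Let $F_{\rm odd}$ be the odd sites of $F$, and put tokens on the symmetric difference $S\triangle F_{\rm odd}$. There are $|F_{\rm odd}|$ tokens, and our moves slide any token to any adjacent empty site. By sliding along a Hamiltonian path of $F$ we can bring the tokens to $F_{\rm odd}$, which means that $S=\emptyset$.

Thus all prisms can be closed off at an even height $C$ depending only on $\ell$. The rest of $N_C(Q_{2J\ell})$ is a disjoint union of boxes with even sides. Hence $|P_{2J\ell+2C}|\geq|\F|^{(2J)^d}$. Let $J\to\infty$ and then $\ell\to\infty$.
\end{proof}

\section{Directed bi-infinite Hamiltonian paths}\label{sec:ham}

Apply Proposition \ref{prop:rods} with $k=2d$. Let $G$ be the graph whose vertices are the tiles and whose edges are the attachments.

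\subsection{A tree of tiles}
\begin{lemma}\label{lem:tree}
There is a Borel subgraph of $G$ which, on the tiles of each orbit, is a spanning tree with no bi-infinite path.
\end{lemma}

\begin{proof}
Group the tiles which meet $N_1(A)$ into the components of the subgraph they induce, and leave every other tile on its own. Call these groups \emph{pieces}. They are finite, since $N_k(A)$ has finite clusters. Contract the pieces to get a locally finite graph $G'$. By Proposition \ref{prop:rods}(3), a ray of $G'$ starts at every piece.

Given finitely many pieces in one orbit, we claim that some other piece lies on every ray which starts at one of them. Enclose their sites in a set $D$ given by Lemma \ref{lem:enclose}(1), with $\partial D\subset A$. As $N_1(\partial D)$ is connected, Proposition \ref{prop:rods}(2) puts it inside a single piece. This is not one of the given pieces, which lie in $D$. The sites of any of the rays form an infinite connected set meeting $D$, so they meet $\partial D$. This proves the claim.

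It follows that $G'$ is connected on each orbit and has no bi-infinite path. Moreover its blocks (maximal $2$-connected subgraphs and bridges) are finite. Indeed, an infinite block would still contain a ray from a given vertex after any other vertex was deleted.

Choose a spanning tree in each block. Together they form a spanning tree of $G'$ on each orbit. Lift it to $G$ by choosing one attachment for each of its edges and a spanning tree inside each piece. A bi-infinite path in the lifted tree would project to one in $G'$.
\end{proof}

\subsection{A cycle on each tile}
Suppose that arcs $p\to q$ and $q'\to p'$ run in opposite directions along opposite sides of a unit square. To \emph{switch} them is to replace them by $p\to p'$ and $q'\to q$. If they lie on disjoint directed cycles, this merges the cycles.

For each $i$ fix a Hamiltonian path $\pi^i_0,\pi^i_1,\dots$ of the face $\{\gamma\in Q_k:\gamma_i=0\}$, with $\pi^i_0=0$. For $i\geq2$ let it begin $0,\epsilon^1,\dots,(k-1)\epsilon^1$. The usual back-and-forth ordering will do.

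Give every cube the axis $1$. In coordinates based at its least corner, a tile with axis $i$ and length $\ell$ consists of an even number of \emph{columns} $\pi^i_j+[0,\ell)\epsilon^i$. For each $j$, form a cycle which goes up column $2j$, crosses over, comes down column $2j+1$ and crosses back. Merge consecutive cycles by switching the lowest arcs of columns $2j+1$ and $2j+2$. This gives a directed Hamiltonian cycle of the tile, shaped like a comb. On rods with axis $i\geq2$, reverse its direction.

The \emph{lower port} of a tile in direction $i$ is the edge $\{\pi^i_{2i-2},\pi^i_{2i-1}\}$. The \emph{upper port} is its translate in the opposite face. A cube has ports in every direction, and a rod only in the direction of its axis.

\begin{lemma}\label{lem:ports}
The ports of a tile are distinct edges of its cycle. For each $i$, all lower ports in direction $i$ are traversed the same way, and all upper ports in direction $i$ the opposite way.
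\end{lemma}

\begin{proof}
In the direction of the axis, the ports are the bottom and top crossings between two paired columns, and these are traversed oppositely. This settles $i=1$.

Let $i\geq2$. On a rod, the reversal makes the lower port run from $(2i-2)\epsilon^1$ to $(2i-1)\epsilon^1$. On a cube, the ports join heights $2i-2$ and $2i-1$ in the columns over $0$ and $(k-1)\epsilon^i$. They are distinct for distinct $i$ and were not switched. The first column has index $0$ and runs upward, in agreement with the rods. The second has odd index, because $k-1$ is odd, and runs downward.
\end{proof}

\subsection{Joining the cycles}
For every edge of the tree in Lemma \ref{lem:tree}, switch the two facing ports. By Lemma \ref{lem:ports} they point in opposite directions and no arc is used twice. Every site still has one successor and one predecessor.

Take two sites of one orbit. The tree is locally finite and has no bi-infinite path, so their tiles lie in a finite subtree joined to the rest by a single edge. The switches inside this subtree produce one cycle through all its sites. The one remaining switch deletes a single arc of that cycle. Hence a directed path joins the two sites, and each orbit is a single bi-infinite directed path.

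A period $\gamma\neq0$ would shift this path along itself by a nonzero number of steps. Translation by $\gamma$ would then have finitely many orbits in $\zd$, which is false for $d\geq2$. This proves Theorem \ref{thm:factor}(3).

\section{Proper edge colourings}\label{sec:edge}

A \emph{colouring of a box} assigns colours from $\{1,\dots,t\}$ to the edges with an end in the box, distinct at each of its sites. Edges with just one end in the box are \emph{outgoing}. The colouring is \emph{flat} if, for every $i$, the outgoing edges in direction $i$ have colour $i$. Flat colourings of disjoint boxes always fit together. Mark a site if it has an edge of colour $d+1$ in direction $1$.

\subsection{The factor map}
A $2$-cube has a flat colouring in which the inner edges in direction $l$ have colour $d+l$. All its sites are marked. Exchanging the colours $d+1$ and $d+2$ gives a flat colouring with no marked site.

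A $2$-brick with three layers in direction $i$ also has a flat colouring. Choose $j\neq i$, and give colour $d+l$ to the inner edges in each direction $l\neq i,j$. Colour the two inner edges on each line in direction $i$ with $d+j$ and $d+i$, in this order. Colour the inner edges in direction $j$ with $d+i$ in the first layer, $i$ in the second and $d+j$ in the third. Every site then sees each of $1,\dots,2d$ once.

Apply Proposition \ref{prop:rods} with $k=2$. Cut the rods into $2$-bricks and colour these flatly. Use the marked colouring on the cubes which meet $A$, and the unmarked one on the other cubes. Corollary \ref{cor:free} gives Theorem \ref{thm:factor}(4). The proof of Theorem \ref{thm:factor} is now complete.

\subsection{The embedding}
For even $n$, let $P_n$ be the set of flat colourings of $Q_n$. It is writable with margin $9$ by the construction of Section \ref{sub:domino}, with the flat colourings above in place of domino tilings. For \eqref{eq:entropy}, \cite{CU} refers to reflection positivity. We use instead a counting version of the alternating path proof of K\H{o}nig's edge colouring theorem.

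\begin{lemma}\label{lem:konig}
Let $\Gamma$ be a finite bipartite multigraph with degrees at most $s$. Deleting an edge changes the number of proper $s$-edge colourings by a factor between $1/s$ and $s$.
\end{lemma}

\begin{proof}
Let the edge be $e=pq$. A colouring of $\Gamma-e$ has at most $s$ extensions. Conversely, given a colouring of $\Gamma-e$, choose colours $\alpha$ missing at $p$ and $\beta$ missing at $q$. Exchange them along the maximal $\alpha\beta$-path from $q$, which may be trivial. This path avoids $p$, since it enters the side of $p$ only by edges of colour $\alpha$. Now give $e$ the colour $\alpha$. The result, together with $\beta$, determines the original colouring.
\end{proof}

\begin{lemma}
The sets $P_n$ satisfy \eqref{eq:entropy}.
\end{lemma}

\begin{proof}
We correct the boundary one colour at a time. Call a colouring of a box \emph{$i$-flat} if, for each $j\leq i$, the outgoing edges of colour $j$ are exactly those in direction $j$. Let $n>4d$ be even, and divide $Q_n$ into $2$-cubes, called \emph{cells}. Put $B_d=Q_n$, and obtain $B_{i-1}$ from $B_i$ by removing one layer of cells at both ends in each of the directions $i,\dots,d$. Let $\nu_i$ count the $i$-flat colourings of $B_i$. Since $\nu_0\geq e^{h|B_0|}$ and $\nu_d=|P_n|$, it suffices to prove
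\[\nu_i\geq t^{-O(n^{d-1})}\nu_{i-1}.\]

For each face of $B_{i-1}$ normal to a direction $l\geq i$, choose $l'\neq l$. Pair two outgoing edges on this face if their inner ends lie in one cell and differ by $\epsilon^{l'}$. Call an $(i-1)$-flat colouring \emph{paired} if paired edges have equal colours. Fix the classes of the colours below $i$ in an $(i-1)$-flat colouring. Their completions are the proper colourings of the remaining edges by $i,\dots,t$. Their paired completions are the proper colourings of the multigraph in which each pair is replaced by one new edge joining its inner ends. Both graphs are bipartite with degrees at most $t-i+1$, and they differ in $O(n^{d-1})$ edges. By Lemma \ref{lem:konig} there are at least $t^{-O(n^{d-1})}\nu_{i-1}$ paired colourings.

Now keep only the classes of the colours $1,\dots,i$ in a paired colouring. We extend them to the \emph{new} cells, those in $B_i\setminus B_{i-1}$. For $j<i$, give colour $j$ to every edge which leaves a new cell in direction $j$; none of these touches $B_{i-1}$. Give colour $i$ to the outgoing edges of $B_i$ in direction $i$.

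A new cell can now receive colour $i$ in two ways: in pairs across one face from $B_{i-1}$, or on a whole face normal to $\epsilon^i$. If both happen, these faces are opposite. So the sites of the cell which see colour $i$ form a union of parallel edges of the cell. Give colour $i$ to the other edges of the cell in that direction. Every new site now sees each of $1,\dots,i$ exactly once.

The uncoloured edges at $B_i$ form a bipartite graph with degrees at most $t-i$. It arises from the corresponding graph for $B_{i-1}$ by adding $O(n^{d-1})$ edges. Each of its proper colourings by $i+1,\dots,t$ gives an $i$-flat colouring of $B_i$, from which the kept classes can be read off. Apply Lemma \ref{lem:konig} again and sum over the possible kept classes. This gives the required inequality.
\end{proof}

Proposition \ref{prop:embed} now applies to all three systems, and Theorem \ref{thm:embed} is proved.

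\section{Discussion and questions}

\subsection{Property $F$}
In \cite{CU} the two main theorems are deduced from general statements about systems with property $F$ (Theorems 7.2 and 9.1 there). Our route bypasses these statements, and we have not reproved them. Nor have we addressed the conjecture in \cite{CU} on embedding Borel systems which are not subshifts.

\subsection{Other tiles}
Our count of domino tilings uses the fact that a protruding domino is its own mirror image. For which coprime families $\mathcal T$ do the tilings of cubes carry all the entropy of $X(\mathcal T)$?

\end{document}
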